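\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\ez}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\qd}{\hfill$\Box$\medskip}

\begin{document}

\title{Noncommutative Burkholder/Rosenthal inequalities:\\
asymptotically exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the best constant in the noncommutative Rosenthal inequality
equals the exact commutative one up to a factor $1+O(p^{-1/4}\log p)$. It is
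therefore asymptotic to $p/(\e\log p)$. For martingales the best constant is
asymptotic to $p/\log p$. We also extend Pinelis' optimal scale of Burkholder
inequalities to noncommutative martingales, with a maximal diagonal term and
uniformly in $2\le p<\infty$. For $2<p<3$ the noncommutative Rosenthal
constant is strictly larger than the commutative one.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction and preliminaries}

Let $2\le p<\infty$, and let $(d_k)$ be a finite martingale difference
sequence in a noncommutative $L_p$-space, with sum $x$. Put
\begin{gather*}
 S=\max\Big\{\big\|\big(\sum_k\E_{k-1}(d_k^*d_k)\big)^{1/2}\big\|_p\,,\;
 \big\|\big(\sum_k\E_{k-1}(d_kd_k^*)\big)^{1/2}\big\|_p\Big\},\\
 D=\big(\sum_k\|d_k\|_p^p\big)^{1/p},\qquad M=\|(d_k)\|_{L_p(\ell_\infty)}\,.
\end{gather*}
Junge and Xu \cite{JX1} proved the noncommutative Burkholder inequality
\begin{equation}\label{B}
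 \|x\|_p\le B_p\max\{S,D\}.
\end{equation}
We let $B_p$ be the best constant, and $R_p$ the best constant when the $d_k$
are order independent over a subalgebra. The main theorem of \cite{JX2} is
that $R_p\le Cp^2$, with $Cp$ for independent variables. Randrianantoanina
\cite{Ra} obtained $B_p\le Cp$. For fully independent variables, Junge and Zeng
\cite{JZ1} proved $\|x\|_p\le C(\sqrt p\,S+pD)$. Recently Jiao, Os\k{e}kowski,
Wu and Zuo \cite{JOWZ} proved $B_p\le Cp/\log p$ in the tracial case, which
answers questions from \cite{Ra,JX2}. This order is that of the commutative
theorems of Johnson, Schechtman and Zinn \cite{JSZ} and Hitczenko \cite{Hi}.

In the commutative case much more than the order is known. Let $\Pi_\la$ be a
Poisson variable of mean $\la$. For $p\ge5$, Pinelis \cite[Theorem 1.3]{P2}
showed that the supremum of $\|x\|_p$ over independent real variables with
\begin{equation}\label{param}
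 S^2\le\la\gamma^2\quad\mbox{and}\quad D^p\le\la\gamma^p
\end{equation}
is exactly $\gamma\|\Pi_\la-\la\|_p$. Our main result, in section \ref{ros},
is that \eqref{param} implies
\[
 \|x\|_p\le\big(1+Cp^{-1/4}\log p\big)\,\gamma\,\|\Pi_\la-\la\|_p
\]
for all noncommutative order independent variables, uniformly in $\la\ge1$.
This range runs from the case $S=D$ to the Gaussian limit. In particular,
$R_p\sim p/(\e\log p)$ as $p\to\infty$.

The proof depends on a martingale inequality, proved in section \ref{burk}: for
$p\ge3$ and all $u>0$,
\[
 \|x\|_p\le\big(1+\frac pu\big)D+30\sqrt p\;\e^{u/2}S .
\]
The choice $u=1$ extends the inequality of Junge and Zeng to all martingales.
The choice $u\approx\log p$ recovers \cite{JOWZ} and leads to
$B_p\sim p/\log p$. Thus $B_p/R_p\to\e$. We have not found this asymptotic
value of $B_p$ in the literature, even for scalar martingales.

Section \ref{max} replaces $D$ by $M$. We obtain
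\[
 \|x\|_p\le C\big(cM+\sqrt c\;\e^{p/c}S\big),\qquad 2\le p<\infty,\quad 1\le c\le p .
\]
This is the noncommutative form of \cite[Theorem 4.1]{P1}, and it is optimal
for each $c$. It also removes the singularity at $p=2$ of the maximal
inequalities in \cite[Section 4]{JX2}.

One would like to know whether $R_p$ is exactly the commutative constant.
Section \ref{exact} shows that this is false for $2<p<3$. For self-adjoint
variables independent with respect to a trace, it is true up to a factor
$4^{1/p}$. For large $p$ we do not settle the question.

\smallskip

We now fix the notation, which follows \cite{JX2}. The von Neumann algebra $\M$
carries a normal faithful state $\varphi$, and $L_p(\M)$ is Haagerup's space.
All subalgebras are invariant under the modular group of $\varphi$. A
filtration $(\M_k)_{0\le k\le n}$ has conditional expectations $\E_k$, and
martingale differences satisfy $d_k\in L_p(\M_k)$ and $\E_{k-1}d_k=0$ for
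$1\le k\le n$. Given $\N\subset\A_k\subset\M$, let $\M_0=\N$ and $\E=\E_0$, and
let $\M_k$ be generated by $\A_1,\dots,\A_k$. The $\A_k$ are \emph{order
independent over $\N$} if $\E_{k-1}=\E$ on $\A_k$. Elements $x_k\in L_p(\A_k)$
are then called order independent, and they are martingale differences if
$\E x_k=0$. Independence implies order independence \cite[Lemma 1.2]{JX2}.
Recall that $M$ is the infimum of $\|\alpha\|_{2p}\|\beta\|_{2p}$ over all
factorizations $d_k=\alpha u_k\beta$ with contractions $u_k$. The letter $C$
stands for absolute constants.

Three standard reductions apply to the upper estimates of sections
\ref{burk}--\ref{max}.

\begin{enumerate}[(a)]
\item \emph{The $d_k$ are self-adjoint.} Replace $d_k$ by
$e_{12}\otimes d_k+e_{21}\otimes d_k^*$, with the normalized trace on
$\mathbb M_2$. This preserves $\|x\|_p$, $D$ and order independence (over
$\mathbb M_2\otimes\N$), and it does not increase $S$. If $d_k=\alpha u_k\beta$
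with $\|\alpha\|_{2p}=\|\beta\|_{2p}$, the new differences lie between $-a$ and
$a$, where $a=\mathrm{diag}(\alpha\alpha^*,\beta^*\beta)$ and
$\|a\|_p=\|\alpha\|_{2p}\|\beta\|_{2p}$.

\item \emph{The state is a trace $\tau$.} We use Haagerup's reduction
\cite[Theorems 2.1, 3.1, 4.1 and Section 6]{HJX}. The algebra $\M$ lies in a
crossed product $\mathcal R$ which has finite subalgebras $\mathcal R_m$ and
conditional expectations $\mathcal F_m$ onto them. The inclusion
$L_p(\M)\subset L_p(\mathcal R)$ is isometric, and $\mathcal F_mh\to h$ in
$L_p$. The $\varphi$-preserving conditional expectations of $\M$ extend to
$\mathcal R$, compatibly with composition. The extensions commute with
$\mathcal F_m$ and preserve a faithful tracial state of $\mathcal R_m$. Order
independence is the relation $\E_{k-1}\E_{\A_k}=\E$, so it passes to
$\mathcal R_m$. Since $\|x\|_p$, $S$ and $D$ are continuous on finite
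sequences, we may replace $d_k$ and $a$ by $\mathcal F_md_k$ and
$\mathcal F_ma$.

\item \emph{The $d_k$ are bounded.} Truncate and recenter, and use the same
continuity. This step is not used in section \ref{max}.
\end{enumerate}

We write $\tau h_+^p$ for $\tau((h_+)^p)$, $q^\perp$ for $1-q$, and $\mu_s(h)$
for the generalized singular numbers \cite{FK}. For self-adjoint $h\le h'$ and
increasing continuous $f$ we have $\tau f(h)\le\tau f(h')$. In particular
$\tau h_+^2\le\|h'\|_2^2$. For self-adjoint $h,h'$, a projection $q$ and a
convex $C^1$ function $f$,
\begin{gather}
 \tau f(h')\ge\tau f(h)+\tau\big(f'(h)(h'-h)\big),\qquad
 \tau\big(qf(qhq)\big)\le\tau\big(qf(h)\big),\label{convex}\\
 \|h-qhq\|_2^2\le2\tau(q^\perp h^2).\label{corner}
\end{gather}
For self-adjoint $h$ and any $h'$,
\begin{equation}\label{dist}
 \tau(|h|-t)_+^2\le\|h-h'\|_2^2\qquad\mbox{if }\|h'\|_\infty\le t,
\end{equation}
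because $\pm h-t\le\pm\,\mathrm{Re}(h-h')$. Finally, for $p>2$ let
$d\nu(t)=\frac12p(p-1)(p-2)t^{p-3}dt$ on $(0,\infty)$. For real $s$,
\begin{equation}\label{nu}
 \int(s-t)_+^2\,d\nu=s_+^p,\qquad 2\int(s-t)_+\,d\nu=ps_+^{p-1},\qquad
 2\int 1_{\{t<s\}}\,d\nu=p(p-1)s_+^{p-2}.
\end{equation}

\section{Noncommutative Burkholder inequality}\label{burk}

\begin{theorem}\label{main1}
Let $3\le p<\infty$ and $u>0$. Every finite martingale difference sequence in
$L_p(\M)$ satisfies
\[
 \big\|\sum_kd_k\big\|_p\le\big(1+\frac pu\big)D+30\sqrt p\;\e^{u/2}S .
\]
\end{theorem}

The idea is to estimate $\tau(x-a)_+^p$, where $a$ is a predictable positive
drift that absorbs the second order terms. We build $a$ from Cuculescu's
projections \cite{Cu}. The telescoping identity in the next proof is also used
in \cite[Section 4]{JOWZ}.

\begin{lemma}\label{stop}
Let $v_k\in\M_{k-1}$ be positive, $y=\sum_kv_k$ and
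$m(s)=\frac1s\int_0^s\mu_r(y)\,dr$. For every $t>0$ there are positive
$v_k',v_k''\in\M_{k-1}$ such that
\[
 v_k\le2(v_k'+v_k''),\qquad \sum_k\tau v_k''\le\tau(y-t)_+\,,\qquad
 \mu_s\big(\sum_kv_k'\big)\le\min\{2t,m(s)\}.
\]
\end{lemma}

\pf Cut each $v_k$ into equal pieces, repeat $\M_{k-1}$ accordingly, and add
the results at the end. We may thus assume $v_k\le t$. Let
$y_k=v_1+\dots+v_k$, $q_0=1$, $q_k=q_{k-1}1_{[0,t]}(q_{k-1}y_kq_{k-1})$ and
$f_k=q_{k-1}-q_k$. Then $q_ky_kq_k\le t$ and $tf_k\le f_ky_kf_k\le2tf_k$. Put
\[
 v_k'=q_{k-1}v_kq_{k-1}\,,\qquad v_k''=q_{k-1}^\perp v_kq_{k-1}^\perp\,.
\]
The first inequality is clear. Since
$q_{k-1}y_kq_{k-1}=q_ky_kq_k+f_ky_kf_k$, the sum $w=\sum_kv_k'$ telescopes:
\[
 w=q_nyq_n+\sum_kf_ky_kf_k\,.
\]
Hence $w\le2t$. Also $w\le q_nyq_n+\sum_kf_kyf_k$, which is a pinching of $y$.
So $\int_0^s\mu_r(w)\,dr\le sm(s)$ and $\mu_s(w)\le m(s)$. Finally,
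\[
 \sum_k\tau v_k''=\tau(y-w)=\sum_k\tau\big(f_k(y-y_k)\big)
 \le\tau\big(q_n^\perp(y-t)\big)\le\tau(y-t)_+\,.
\]\qd

\begin{prop}\label{drift}
Let $p\ge3$. Let $d_k\in\M_k$ be self-adjoint, $v_k\in\M_{k-1}$ positive and
$\beta_k\ge0$. Suppose that for all $k$ and all self-adjoint $z\in\M_{k-1}$,
\begin{equation}\label{hyp}
 \tau(z+d_k)_+^p\le\tau z_+^p+p\,\tau(z_+^{p-2}v_k)+\beta_k\,.
\end{equation}
Then
$\|(\sum_kd_k)_+\|_p\le(\sum_k\beta_k)^{1/p}+23\,\|\sum_kv_k\|_{p/2}^{1/2}$.
\end{prop}

\pf For $j\in\mathbb Z$ let $v_{k,j}'$ and $v_{k,j}''$ be given by Lemma
\ref{stop} with $t=4^j$. Put
\[
 a_k=\sum_j2^{1-j}v_{k,j}'\in\M_{k-1}\,,\qquad a=\sum_ka_k\,.
\]
The series converges in norm since
$v_{k,j}'\le\min\{2\cdot4^j,\|y\|_\infty\}$. By the triangle inequality for
submajorization, $\mu_s(a)$ is submajorized by
$\sum_j\min\{2^{j+2},2^{1-j}m(s)\}\le8\sqrt{2m(s)}$. Hardy's inequality in
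$L_{p/2}$ gives $\|m\|_{p/2}\le3\|y\|_{p/2}$. Therefore
\begin{equation}\label{a}
 \|a\|_p\le20\,\|y\|_{p/2}^{1/2}\,.
\end{equation}

Let $z$ be self-adjoint and $z_j=z1_{(2^j,2^{j+1}]}(z)$. Then $z_j^{p-2}$ is
bounded both by $2^{-j}z_+^{p-1}$ and by $2^{(j+1)(p-2)}$. Hence
\begin{equation}\label{split}
 \tau(z_+^{p-2}v_k)\le2\sum_j\tau\big(z_j^{p-2}(v_{k,j}'+v_{k,j}'')\big)
 \le\tau(z_+^{p-1}a_k)+2\sum_j2^{(j+1)(p-2)}\tau v_{k,j}''\,.
\end{equation}
Let $Z_k=\sum_{i\le k}(d_i-a_i)$ and take $z=Z_{k-1}-a_k\in\M_{k-1}$. By
\eqref{convex}, $\tau z_+^p+p\,\tau(z_+^{p-1}a_k)\le\tau(Z_{k-1})_+^p$. Together
with \eqref{hyp} and \eqref{split}, this gives
\[
 \tau(Z_k)_+^p\le\tau(Z_{k-1})_+^p+\beta_k+2p\sum_j2^{(j+1)(p-2)}\tau v_{k,j}''\,.
\]
Sum over $k$. Since $\sum_j2^{j(p-2)}(s^2-4^j)_+\le2s^p$ for $s\ge0$, we obtain
\[
 \tau(Z_n)_+^p\le\sum_k\beta_k+p\,2^p\,\tau y^{p/2}.
\]
Now use $\sum_kd_k\le(Z_n)_++a$, \eqref{a} and $2p^{1/p}\le3$. \qd

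\begin{lemma}\label{step}
Let $p>2$ and $\eta>0$, and let $z,d\in\M$ be self-adjoint. Then
\[
 \tau(z+d)_+^p\le\tau z_+^p+p\,\tau(z_+^{p-1}d)
 +p(p-1)(1+\eta)^{p-2}\tau(z_+^{p-2}d^2)+(1+1/\eta)^{p-2}\tau d_+^p .
\]
\end{lemma}

\pf Fix $t>0$. Let $\kappa=\eta/(1+\eta)$, $q=1_{((1-\kappa)t,\infty)}(z)$ and
$g=d-q^\perp dq^\perp$. Then
\[
 z+d-t\le\big[(z-t)_++g\big]+q^\perp(d-\kappa t)_+q^\perp .
\]
The two summands are orthogonal in $L_2$, and
$\tau((z-t)_+g)=\tau((z-t)_+d)$. So by \eqref{corner},
\[
 \tau(z+d-t)_+^2\le\tau(z-t)_+^2+2\tau\big((z-t)_+d\big)+2\tau(qd^2)
 +\tau(d-\kappa t)_+^2 .
\]
Integrate against $\nu$ and use \eqref{nu}. \qd

\noindent{\it Proof of Theorem \ref{main1}.~~}We make the reductions (a)--(c)
and take $\eta=u/p$. For $z\in\M_{k-1}$ we have $\tau(z_+^{p-1}d_k)=0$. Thus
Lemma \ref{step} gives \eqref{hyp} with $v_k=p\,\e^u\E_{k-1}(d_k^2)$ and
$\beta_k=(1+p/u)^p\tau(d_k)_+^p$. Applying Proposition \ref{drift} to
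$\pm d_k$, we get
\[
 \|x_\pm\|_p\le\big(1+\frac pu\big)\big(\sum_k\tau(d_k)_\pm^p\big)^{1/p}
 +23\sqrt p\;\e^{u/2}S .
\]
Take the $\ell_p$-norm over the two signs, and note that
$23\cdot2^{1/p}\le30$. \qd

\begin{cor}\label{Bp}
As $p\to\infty$,
\[
 B_p=\frac p{\log p}\Big(1+O\Big(\frac{\log\log p}{\log p}\Big)\Big).
\]
\end{cor}

\pf For the upper bound take $u=\log p-4\log\log p$. For the lower bound let
$r=p^{1/p}$ and $n=\lceil p\rceil$. Choose events
$\Omega=A_0\supset A_1\supset\dots\supset A_n$ with $\mathbb P(A_k)=p^{-k}$.
The functions $d_k=r^k(1_{A_k}-p^{-1}1_{A_{k-1}})$ are martingale differences
with $\ez|d_k|^p\le2$. So $D\le(2n)^{1/p}$. Where $j$ is the last index in
$\{0,\dots,n-1\}$ such that $A_j$ occurs, we have
\[
 \sum_k\E_{k-1}(d_k^2)\le\frac{r^{2j+4}}{p(r^2-1)}\le\frac{r^{2j+4}}{2\log p}\,.
\]
Hence $S\le n^{1/p}r^2/\sqrt{2\log p}\le1$ for large $p$. On $A_n$, which has
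probability $r^{-np}$, we have $x=(1-1/p)(r^n-1)/(1-1/r)$. Therefore
$\|x\|_p\ge(1-1/p)^2\,p/\log p$. \qd

\section{Noncommutative Rosenthal inequality}\label{ros}

\begin{theorem}\label{main2}
Let $2\le p<\infty$, $\la\ge1$ and $\gamma>0$. Let $(x_k)\subset L_p(\M)$ be a
finite sequence, order independent over $\N$, with $\E x_k=0$. Suppose that
$S^2\le\la\gamma^2$ and $D^p\le\la\gamma^p$. Then
\[
 \big\|\sum_kx_k\big\|_p\le\big(1+Cp^{-1/4}\log p\big)\,\gamma\,\|\Pi_\la-\la\|_p\,.
\]
\end{theorem}

Since $\max\{S,D\}\le\gamma\sqrt\la\le\gamma\|\Pi_\la-\la\|_p$, bounded ranges
of $p$ are covered by \eqref{B}. So let $p$ be large. We make the reductions
(a)--(c), normalize $\gamma=1$, and put $x=\sum_kx_k$ and $\eps=p^{-1/2}$.

We will construct a weight $b\in\N$ which measures the local size of the $x_k$.
On a narrow spectral window of $b$ the hypotheses become operator bounds by
scalars, and Bennett's argument is nearly sharp there. The difficulty is the
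part of $x$ that connects different windows. In general neither $S$ nor $D$ is
small for this part. We will show that its triangular half has a very small
\emph{column} square function, and the next result says that this suffices.

\begin{prop}\label{asym}
Let $p\ge5$ and $1/p\le\kappa\le1/4$. Let $d_k=r_k+r_k^*$ be martingale
differences, with $r_k\in\M$. Then
\[
 \big\|\sum_kd_k\big\|_p\le C\kappa^{-1/2}\big(\sqrt p\,D+S\big)
 +C\sqrt p\;\e^{2\kappa p}\big\|\sum_k\E_{k-1}(r_k^*r_k)\big\|_{p/2}^{1/2},
\]
where $S$ and $D$ refer to $(d_k)$.
\end{prop}

\pf By Proposition \ref{drift}, applied to $\pm d_k$, it suffices to show that
for self-adjoint $z$ and $d=r+r^*$,
\begin{equation}\label{step2}
 \tau(z+d)_+^p\le\tau z_+^p+p\,\tau(z_+^{p-1}d)
 +p\,\tau\Big(z_+^{p-2}\big(\tfrac{11}\kappa\, d^2+6p\,\e^{4\kappa p}r^*r\big)\Big)
 +5\big(\tfrac p\kappa\big)^{p/2}\tau|d|^p .
\end{equation}
Fix $t>0$ and put
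\[
 q=1_{((1-2\kappa)t,\infty)}(z),\qquad q_1=1_{((1-1/p)t,\infty)}(z),\qquad q_2=q-q_1\,.
\]
Let $h=d^2/(\kappa t)$, $h_1=\min\{h,t/p\}$ and $h_2=h-h_1$. We have
\[
 qdq^\perp+q^\perp dq\le\kappa t\,q^\perp+(\kappa t)^{-1}qdq^\perp dq
 \le\kappa t\,q^\perp+qhq .
\]
Moreover $q^\perp(z-t)\le-2\kappa t\,q^\perp$ and
$q(z-t)+q_2h_1q_2\le(z-t)_+$. Consequently,
\[
 z+d-t\le\big[(z-t)_++g\big]+q^\perp(d-\kappa t)_+q^\perp,\qquad
 g=q\big(d+h_2+h_1-q_1^\perp h_1q_1^\perp\big)q .
\]
Again the two summands are orthogonal, and
$\tau((z-t)_+g)=\tau((z-t)_+(d+h))$. We have $\|qdq\|_2\le2\|rq\|_2$ and
$h_1^2\le d^2/(\kappa p)$. Using \eqref{corner} to estimate $\|g\|_2^2$, we get
\begin{align*}
 \tau(z+d-t)_+^2\le{}&\tau(z-t)_+^2+2\tau\big((z-t)_+d\big)
 +\frac2{\kappa t}\tau\big((z-t)_+d^2\big)+\frac6{\kappa p}\tau(q_1d^2)\\
 &+12\,\tau(qr^*r)+3\,\tau h_2^2+\tau(d-\kappa t)_+^2 .
\end{align*}
Integrate against $\nu$. The third and fourth terms give $\tau(z_+^{p-2}d^2)$
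with coefficients $\frac{p(p-1)}{\kappa(p-3)}\le\frac{2p}\kappa$ and at most
$\frac{3\e p}\kappa\le\frac{9p}\kappa$. The fifth gives $\tau(z_+^{p-2}r^*r)$
with coefficient at most $6p^2(1-2\kappa)^{-p}\le6p^2\e^{4\kappa p}$. For the
sixth use $h_2^2\le(\kappa t)^{-2}d^4\,1_{(t,\infty)}(\sqrt{p/\kappa}\,|d|)$,
which gives at most
\[
 \frac{3(p-1)(p-2)}{2p(p-4)}\big(\frac p\kappa\big)^{p/2}\tau|d|^p
 \le4\big(\frac p\kappa\big)^{p/2}\tau|d|^p .
\]
The last term gives $\kappa^{2-p}\tau d_+^p\le(p/\kappa)^{p/2}\tau|d|^p$. This
proves \eqref{step2}. \qd

Let $\phi(s)=\e^s-1-s$. Define $\theta>0$ and $K$ by
\[
 \la\theta(\e^\theta-1)=p,\qquad K=\frac p{\e\theta}\,\e^{\la\phi(\theta)/p}.
\]
The number $K$ is the Chernoff bound for $\|\Pi_\la-\la\|_p$.

\begin{lemma}\label{poisson}
We have
$2^{-1/p}\|\Pi_\la-\la\|_p\le K\le(1+Cp^{-1/4})\|\Pi_\la-\la\|_p$ and
\begin{equation}\label{small}
 \sqrt p\,\la^{1/p}+\sqrt\la\le Cp^{-1/2}(\log p)\,K .
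\end{equation}
\end{lemma}

\pf Since $\theta\le\min\{\log p,\sqrt{p/\la}\}$, we have
$\e K\ge\max\{p/\log p,\sqrt{p\la}\}$. Also
$\sqrt p\,\la^{1/p}\le C(\sqrt p+\sqrt\la)$, as one sees by treating
$\la\le p^2$ and $\la>p^2$ separately. This gives \eqref{small}.

Let $Y=\Pi_\la-\la$. The first inequality follows from
$\ez\,\e^{\pm\theta Y}\le\e^{\la\phi(\theta)}$ and
\begin{equation}\label{chern}
 |s|^p\le\big(\frac p{\e\theta}\big)^p(\e^{\theta s}+\e^{-\theta s}).
\end{equation}
Under the probability with density $\e^{\theta Y-\la\phi(\theta)}$, the
variable $Y$ has mean $p/\theta$ and variance
$\la\e^\theta\le(p/\theta)^2(1+\theta)/p$. Put $\delta=2\sqrt{(1+\theta)/p}$.
Then $|\theta Y-p|\le\delta p$ with probability at least $3/4$ for this
measure. Hence
$\ez|Y|^p\ge\frac34\e^{\la\phi(\theta)}((1-\delta)p/\theta)^p\e^{-(1+\delta)p}$,
which gives the second inequality. \qd

The exponential estimate in the next proof is a variant of Oliveira's argument
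\cite{O}; see also \cite{JZ2} and \cite[Section 3]{JOWZ}.

\begin{lemma}\label{window}
Let $q\in\N$ be a projection and $\beta>0$. Suppose that
$\sum_kq\E(x_k^2)q\le\la\beta^2q$ and $\sum_kq\E(|x_k|^p)q\le\la\beta^pq$. Then
\[
 \|qxq\|_p\le\big(1+Cp^{-1/2}\log p\big)\,K\beta\,\tau(q)^{1/p}.
\]
\end{lemma}

\pf By homogeneity, $\beta=1$. Let $x_k'=x_k1_{[0,\e^\eps]}(|x_k|)$ and
$x_k''=x_k-x_k'$. Then $qxq=X'+X''$, where $X'=\sum_kq(x_k'-\E x_k')q$ and
$X''$ is defined likewise.

We have $(x_k'')^2\le\e^{-\eps(p-2)}|x_k|^p$, and
$\|qx_k''q\|_p^p\le\tau(q|x_k|^p)$ by \eqref{convex}. So the differences of
$X''$ satisfy $S\le C\e^{-\eps p/2}\sqrt\la\,\tau(q)^{1/p}$ and
$D\le2\la^{1/p}\tau(q)^{1/p}$. Theorem \ref{main1} with $u=\eps p/2$ gives
\[
 \|X''\|_p\le C\big(\sqrt p\,\la^{1/p}+\sqrt\la\big)\tau(q)^{1/p}.
\]

For $X'$ we work in $q\M q$. Let $W_k=\e^{-\eps}qx_k'q$, so that
$\|W_k\|_\infty\le1$ and $\sum_k\E(W_k^2)\le\la q$. Put
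\[
 G_k=\E(\e^{\theta W_k})-q\le\theta\,\E W_k+\phi(\theta)\E(W_k^2),\qquad
 Z_k=\sum_{i\le k}(\theta W_i-G_i).
\]
The Golden--Thompson inequality \cite{Ru}, order independence and
\eqref{convex} give
\[
 \tau\e^{Z_k}\le\tau\big(\e^{Z_{k-1}-G_k}\e^{\theta W_k}\big)
 =\tau\big(\e^{Z_{k-1}-G_k}(q+G_k)\big)\le\tau\e^{Z_{k-1}}.
\]
Since $Z_n\ge\theta\e^{-\eps}X'-\la\phi(\theta)q$, it follows that
$\tau\exp(\theta\e^{-\eps}X')\le\e^{\la\phi(\theta)}\tau(q)$. The same holds
for $-X'$. By \eqref{chern}, $\|X'\|_p\le\e^\eps K(2\tau(q))^{1/p}$. We
conclude by \eqref{small}. \qd

The weight comes from an iteration in the spirit of Rubio de Francia's
algorithm. For $w\in\N$ put $\Phi(w)=\sum_k\E(x_kwx_k)$, and let $y=\Phi(1)$.

\begin{lemma}\label{weight}
There is $b\in\N$ with $b\ge1$ and $\tau b^p\le6$ such that
\[
 y\le\la b^2,\qquad \sum_k\E(|x_k|^p)\le\la b^p,\qquad \Phi(b^{p-2})\le2\la b^p .
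\]
\end{lemma}

\pf Define
\[
 w_0=1+(y/\la)^{p/2}+\frac1\la\sum_k\E(|x_k|^p),\qquad
 w_{j+1}=w_0+\frac1{2\la}\Phi(w_j^{1-2/p}).
\]
By operator monotonicity the sequence $(w_j)$ increases. It is bounded, since
$\|w_{j+1}\|_\infty\le\|w_0\|_\infty+\|y\|_\infty\|w_j\|_\infty^{1-2/p}$. We have
$\tau w_0\le3$ and, by H\"older's inequality,
\[
 \tau\Phi(w_j^{1-2/p})=\tau(yw_j^{1-2/p})\le\la(\tau w_j)^{1-2/p}.
\]
So $\tau w_j\le6$ by induction. Let $b^p$ be the limit of $(w_j)$. Then
$b^p=w_0+\frac1{2\la}\Phi(b^{p-2})$. The three inequalities follow, the first
by the operator monotonicity of $s^{2/p}$. \qd

\noindent{\it Proof of Theorem \ref{main2}.~~}Let $L=\lceil p^{1/4}\rceil$. For
$i\in\mathbb Z$ let $g_i$ be the spectral projection of $b$ for
$[\e^{i\eps},\e^{(i+1)\eps})$. Only finitely many $g_i$ are nonzero. For
$j,l\in\mathbb Z$ and $0\le s<L$ put
\[
 \Delta_jh=\sum_ig_{i+j}hg_i\,,\qquad q_{s,l}=\sum_{0\le i<L}g_{s+lL+i}\,,\qquad
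 \mathcal P_sh=\sum_lq_{s,l}\,h\,q_{s,l}\,.
\]
Each $\Delta_j$ and $\mathcal P_s$ is an average of maps
$h\mapsto\omega UhU^*$ with $|\omega|=1$ and $U\in\N$ unitary. These maps
preserve martingale differences and the norms $\|\cdot\|_p$, $S$ and $D$. Since
$\frac1L\sum_s\mathcal P_s=\sum_j(1-|j|/L)_+\Delta_j$, we have
\begin{equation}\label{dec}
 x_k=\frac1L\sum_s\mathcal P_sx_k+\frac1L(\Delta_1+\Delta_{-1})x_k+d_k\,,
\end{equation}
where
\[
 d_k=r_k+r_k^*\,,\qquad r_k=\sum_{j\ge2}\min\{j/L,1\}\,\Delta_jx_k\,.
\]

Consider first the windows. For $q=q_{s,l}$ there is $\beta>0$ with
$bq\le\beta q\le\e^{L\eps}bq$. By Lemma \ref{weight}, Lemma \ref{window}
applies to $q$ and $\beta$. Moreover
$\beta^p\tau(q)\le\e^{pL\eps}\tau(qb^p)$. Summing $p$-th powers over $l$, we get
\begin{equation}\label{diag}
 \|\mathcal P_sx\|_p\le6^{1/p}\e^{L\eps}\big(1+Cp^{-1/2}\log p\big)K\le(1+Cp^{-1/4})K .
\end{equation}

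Next consider $(d_k)$. By \eqref{dec} it is a martingale difference sequence
with $S\le3\sqrt\la$ and $D\le3\la^{1/p}$. Since
$g_{i+j}\le\e^{-(i+j)\eps(p-2)}b^{p-2}$, the last inequality of Lemma
\ref{weight} gives
\[
 \sum_k\E(|\Delta_jx_k|^2)=\sum_ig_i\Phi(g_{i+j})g_i
 \le2\la\sum_i\e^{-(i+j)\eps(p-2)}b^pg_i\le2\la\,\e^{-(j-1)\eps(p-2)}b^2 .
\]
Sum over $j\ge2$, using the triangle inequality for the conditional column
norm. We obtain
\[
 \big\|\sum_k\E(r_k^*r_k)\big\|_{p/2}^{1/2}\le C\sqrt\la\;\e^{-\eps p/2}.
\]
Proposition \ref{asym} with $\kappa=\eps/8$, followed by \eqref{small}, now
yields
\begin{equation}\label{far}
 \big\|\sum_kd_k\big\|_p\le Cp^{1/4}\big(\sqrt p\,\la^{1/p}+\sqrt\la\big)
 \le Cp^{-1/4}(\log p)\,K .
\end{equation}
By \eqref{dec}, \eqref{diag} and \eqref{far},
$(1-2/L)\|x\|_p\le(1+Cp^{-1/4}\log p)K$. Lemma \ref{poisson} completes the
proof. \qd

\begin{cor}\label{Rp}
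For $2\le p<\infty$,
\[
 \|\Pi_1-1\|_p\le R_p\le\big(1+Cp^{-1/4}\log p\big)\|\Pi_1-1\|_p\,.
\]
In particular, $R_p\sim p/(\e\log p)$ as $p\to\infty$. The same bounds hold for
the best constant over independent sequences.
\end{cor}

\pf Take $\la=1$ in Theorem \ref{main2}. Conversely, $n$ independent centered
Bernoulli variables with parameter $1/n$ have $S,D\le1$, and their sum tends in
law to $\Pi_1-1$. Finally, for $\la=1$ we have $\theta\sim\log p$ and
$\phi(\theta)/p\to0$. So $K\sim p/(\e\log p)$, and Lemma \ref{poisson} applies.
\qd

\begin{rem}\rm
Bernoulli variables with parameter $\la/n$ show in the same way that
$\gamma\|\Pi_\la-\la\|_p$ cannot be lowered for any $\la$. The equations
$S^2=\la\gamma^2$ and $D^p=\la\gamma^p$ give $\la\ge1$ exactly when $D\le S$.
When $D$ is much larger than $S$, we only determine the optimal bound up to an
absolute constant, in Theorem \ref{main3}.
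\end{rem}

\section{Maximal functions as diagonal terms}\label{max}

In \cite[Section 4]{JX2} the passage from $D$ to $M$ is made by interpolation,
and it costs a constant $(Cp)^{p/(p-2)}$. The maximal inequality of \cite{JZ1}
is stated for $p\ge2.5$. A stopping argument gives a direct comparison, with no
singularity at $p=2$ and asymptotically no loss as $p\to\infty$.

\begin{prop}\label{DM}
For $2\le p<\infty$, every finite martingale difference sequence satisfies
\[
 D\le(4p^4)^{1/p}\max\{M,\,S/p\}\le8\max\{M,\,S/p\}.
\]
\end{prop}

\pf For $p=2$ we have $D=S$, so let $p>2$. By the reductions (a) and (b), we
may assume that $-a\le d_k\le a$ with $a\in L_p$, and prove the inequality with
$\|a\|_p$ in place of $M$. Put $a_k=\E_ka$ and $y=\sum_k\E_{k-1}(d_k^2)$. Then
$-a_k\le d_k\le a_k$.

Fix $t>0$. Let $q_0=1$, $q_k=q_{k-1}1_{[0,t]}(q_{k-1}a_kq_{k-1})$,
$f_k=q_{k-1}-q_k$ and $f=q_n^\perp$. Since $\|q_kd_kq_k\|_\infty\le t$,
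inequality \eqref{dist} gives
\[
 \tau(|d_k|-t)_+^2\le\|d_k-q_{k-1}d_kq_{k-1}\|_2^2+\|f_kd_kf_k\|_2^2
 +2\|f_kd_kq_k\|_2^2\,.
\]
By \eqref{corner}, the first term is at most
$2\tau(q_{k-1}^\perp\E_{k-1}(d_k^2))\le2\tau(f\E_{k-1}(d_k^2))$. The second is
at most $\|f_ka_kf_k\|_2^2\le\tau(f_ka^2)$. For the third write
$d_k=a_k^{1/2}u_ka_k^{1/2}$ with a contraction $u_k$. Then
$\|f_kd_kq_k\|_2^2\le t\,\tau(f_ka)$. Summing over $k$ and using
$2ta\le a^2+t^2$, we get
\begin{align*}
 \sum_k\tau(|d_k|-t)_+^2&\le\tau\big(f(2y+2a^2+t^2)\big)\\
 &\le2\tau(y-p^2t^2)_++2\tau(a^2-t^2)_++(2p^2+3)\,t^2\tau(f).
\end{align*}
Since $f_ka_kf_k\ge tf_k$, we have $t\,\tau(f)\le\tau(fa)$. Hence
$t\,\tau(f)\le p\,\tau(a-(1-1/p)t)_+$. Now integrate against $\nu$, using that
for $s\ge0$
\[
 \int(s^2-t^2)_+\,d\nu=(p-1)s^p,\qquad
 \int t\big(s-(1-1/p)t\big)_+\,d\nu\le\frac\e2(p-2)s^p .
\]
The result is $D^p\le2p^3(S/p)^p+(2p+\e p^4)\|a\|_p^p$, which proves the
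assertion. \qd

\begin{theorem}\label{main3}
Let $2\le p<\infty$ and $1\le c\le p$. Every finite martingale difference
sequence in $L_p(\M)$ satisfies
\[
 \big\|\sum_kd_k\big\|_p\le C\big(cM+\sqrt c\;\e^{p/c}S\big).
\]
Moreover, replacing $D$ by $M$ in the definitions of $B_p$ and $R_p$ multiplies
these constants by a factor between $1$ and $(4p^4)^{1/p}$.
\end{theorem}

\pf For $p\ge3$ take $u=p/c$ in Theorem \ref{main1}, and note that
$\sqrt p\,\e^{p/2c}\le\sqrt c\,\e^{p/c}$. For $2\le p\le3$ use \eqref{B}. In
both cases Proposition \ref{DM} replaces $D$ by $M$. The last assertion follows
from Proposition \ref{DM} and $M\le D$. \qd

\begin{rem}\rm
By \cite[Sections 4 and 6]{P1}, the infimum over $c$ of this bound is optimal
up to an absolute constant, for all values of $p$, $M$ and $S$. This is so
already for independent real variables.
\end{rem}

\section{Comparison with the commutative constants}\label{exact}

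Let $g$ be a standard Gaussian variable. For $2<p\le3$ the best Rosenthal
constant for independent real variables is $(1+\ez|g|^p)^{1/p}$
\cite[Theorem 1.5]{P2}. Random $2\times2$ matrices already exceed it.

\begin{prop}
If $2<p<3$, then $R_p^p>1+\ez|g|^p$.
\end{prop}

\pf Let $G=g\,e_{11}+\delta g'(e_{12}+e_{21})$, where $g'$ is an independent
copy of $g$. As $\delta\to0$,
\[
 \mathrm{Tr}(\ez G^2)^{p/2}=(1+\delta^2)^{p/2}+\delta^p=1+\frac p2\delta^2+o(\delta^2).
\]
The operator norm of $G$ is $\frac12(|g|+\sqrt{g^2+4\delta^2g'^2})\ge|g|$. By
Fatou's lemma,
\[
 \liminf_{\delta\to0}\delta^{-2}\big(\ez\,\mathrm{Tr}|G|^p-\ez|g|^p\big)
 \ge p\,\ez|g|^{p-2}=\frac p{p-1}\,\ez|g|^p .
\]
Since $p/(p-1)>p/2$, we can fix a small $\delta$ and rescale $G$ so that
$\|\ez G^2\|_{p/2}=1$ and $\|G\|_p^p>\ez|g|^p$ for the normalized trace. Let
$x_1,\dots,x_n$ be independent copies of $G/\sqrt n$. Let $x_{n+1}$ be
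independent of them, equal to $\pm n^{1/p}1$ with probability $1/(2n)$ each,
and to $0$ otherwise. As $n\to\infty$ we have $S\to1$, $D\to1$ and
$\|\sum_kx_k\|_p^p\to\|G\|_p^p+1$. \qd

Without amalgamation there is a direct comparison with classical sums, valid
for every $p$ and all distributions. For free variables and $p\ge3$,
Hein\"avaara's comparison of free and classical convolutions \cite{He} gives it
with constant $1$. The triangular wave below is the one from Boas' proof of
Bernstein's inequality.

\begin{prop}\label{compare}
Let $\tau$ be a tracial state and $2\le p<\infty$. Let $x_1,\dots,x_n\in L_p(\M)$
be self-adjoint and order independent over $\mathbb C$. Let
$\xi_1,\dots,\xi_n$ be independent real variables with the same distributions.
Then
\[
 \big\|\sum_kx_k\big\|_p\le4^{1/p}\big\|\sum_k\xi_k\big\|_p\,.
\]
\end{prop}

\pf We may assume that $p>2$ and that each $x_k$ has finite spectrum, with
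spectral projections $e_k(s)$. Put $x=\sum_kx_k$ and $\xi=\sum_k\xi_k$. For a
function $\psi$ on $\mathbb R$ let
\[
 T\psi=\sum_{s_1,\dots,s_n}\psi(s_1+\dots+s_n)\,e_1(s_1)\cdots e_n(s_n).
\]
For $w\in\M_{n-1}$ we have
$\tau(e_n(s')we_n(s))=\delta_{s,s'}\tau(w)\tau(e_n(s))$. By induction, the
products above are orthogonal in $L_2$, with squared norms
$\prod_k\tau(e_k(s_k))$. Hence $\|T\psi\|_2^2=\ez|\psi(\xi)|^2$. Moreover $T$
maps the identity function to $x$, and $\e^{i\omega s}$ to the unitary
$\e^{i\omega x_1}\cdots\e^{i\omega x_n}$.

For $t>0$ let
\[
 \psi_t(s)=\frac{8t}{\pi^2}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}\,\sin\frac{(2j+1)\pi s}{2t}\,.
\]
This is the triangular wave equal to $s$ on $[-t,t]$, so
$|s-\psi_t(s)|\le2(|s|-t)_+$. The absolute values of its coefficients add up to
$t$, so $\|T\psi_t\|_\infty\le t$. By \eqref{dist},
\[
 \tau(|x|-t)_+^2\le\|x-T\psi_t\|_2^2=\ez|\xi-\psi_t(\xi)|^2\le4\,\ez(|\xi|-t)_+^2 .
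\]
Integrate against $\nu$. \qd

\begin{rem}\rm
We do not know whether $R_p=\|\Pi_1-1\|_p$ for $p\ge5$. Nor do we know whether
the factor $4^{1/p}$ in Proposition \ref{compare} can be removed for $p\ge3$.
\end{rem}

\end{document}
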